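\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\weyl}{\operatorname{W}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title{Sharp isolation and stability results for spin ALE manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

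\begin{document}

\begin{abstract}
Let $(M^n,g)$ be a non-flat asymptotically locally Euclidean (ALE) manifold with non-negative Ricci curvature and spin universal cover. We prove that its group at infinity has order at least $n/2$, with equality only for Calabi's Ricci-flat metric on the canonical bundle of projective space. We also prove the positive mass theorem for spin ALE manifolds whose group has order at most $n/2+1$, with no condition on the spin structure, and we show that this threshold is optimal in every even dimension. A stability criterion and a compactness theorem for Einstein manifolds follow.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem about \emph{Einstein} metrics, the solutions of $\Ric=\lambda g$, is to understand how they degenerate. Suppose that the volume does not collapse and that the Weyl functional
\[
\mathfrak W(g)=\int_M\abs{\weyl}^{\frac n2}dV_g
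\]
stays bounded. Then the singularities are modelled on Ricci-flat \emph{asymptotically locally Euclidean} (ALE) manifolds (\cite{Anderson89,BKN}). Such a manifold approaches a flat cone $\R^n/\Gamma$ at infinity, and its asymptotic volume ratio is $1/\abs\Gamma$. The classical examples, due to Eguchi and Hanson, Calabi \cite{Calabi}, Kronheimer \cite{Kronheimer} and Joyce \cite{Joyce}, have special holonomy and are therefore stable. Bando, Kasue and Nakajima \cite{BKN} conjectured that all simply connected four-dimensional examples are hyperk\"ahler. Whether special holonomy, or even stability, is automatic is open in every even dimension $n\geq4$.

Branca and Kr\"oncke \cite{BK} approached this question through the Weyl functional. They proved that a Ricci-flat ALE manifold is flat if $\mathfrak W(g)$ lies below one threshold and stable if it lies below another, both proportional to $1/\abs\Gamma$. As we show in Proposition \ref{p-weyl}, the second condition also forces flatness. We therefore turn to the other quantity in their inequalities, and ask how small $\abs\Gamma$ can be and which manifold attains the minimum.

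In dimension four the answer is known. After results under topological hypotheses by Nakajima \cite{Nakajima}, Dahl \cite{Dahl} and Lock and Viaclovsky \cite{LV}, Yan \cite{Yan} recently proved that $\abs\Gamma=2$ characterizes the Eguchi--Hanson space; see also \cite{ADN} for toric metrics. Yan's proof uses the four-dimensional Gauss--Bonnet and signature formulas. In dimension $n=2m$, the analogue of the Eguchi--Hanson space is the \emph{Calabi space}, a Ricci-flat K\"ahler metric on $\mathcal O(-m)\to\C\mathbb P^{m-1}$ with $\Gamma=\mathbb Z_m$. It has been characterized among Calabi--Yau manifolds with the same cone (\cite{ConlonHein,Joyce}), and by Law \cite{Law} under a hypothesis on the Lichnerowicz Laplacian.

Our main result is the following sharp isolation theorem. It assumes no complex structure and no symmetry, and it prescribes neither the action of $\Gamma$ nor the spin structure.

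\begin{theorem}\label{t-isolation}
Let $(M,g)$ be an ALE manifold of dimension $n\geq4$ with $\Ric\geq0$, whose universal cover is spin. Then either $(M,g)$ is isometric to $\R^n$, or
\[
\abs\Gamma\geq\frac n2 .
\]
Moreover, $\abs\Gamma=\frac n2$ if and only if $(M,g)$ is homothetic to the Calabi space.
\end{theorem}

\begin{rem}
By \cite{BKN}, it follows that a non-flat complete Ricci-flat spin manifold with $\mathfrak W(g)<\infty$ has asymptotic volume ratio at most $2/n$, with equality only for the Calabi space. Finiteness of $\mathfrak W(g)$ is needed, since the product of $\R^{n-4}$ with the Eguchi--Hanson space has volume ratio $1/2$.
\end{rem}

The second result concerns the scalar curvature $S$ and the ADM mass $\mass(g)$. Hawking and Pope \cite{HawkingPope} conjectured that the positive mass theorem extends to ALE manifolds, and LeBrun \cite{LeBrun} found counterexamples, some of which are spin. Witten's argument \cite{Witten} is known to work under an extra hypothesis: the spin structure must admit a constant spinor at infinity (\cite{Dahl,Nakajima}; see \cite{DK} for Ricci-flat metrics). We determine the exact range of orders in which this hypothesis can always be dropped.

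\begin{theorem}\label{t-mass}
Let $(M,g)$ be a spin ALE manifold of dimension $n\geq4$ and order $\tau>\frac{n-2}2$, with non-negative and integrable scalar curvature. If
\begin{equation}\label{e-threshold}
\abs\Gamma\leq\frac n2+1,
\end{equation}
then $\mass(g)\geq0$, with equality if and only if $g$ is Ricci-flat.

For every even $n\geq4$ there are scalar-flat ALE manifolds of negative mass which are spin with $\abs\Gamma=\frac n2+2$, and others which are not spin with $\abs\Gamma=\frac n2+1$.
\end{theorem}

The proof also yields a stability criterion which applies to the Calabi space.

\begin{cor}\label{c-stability}
Let $(M,g)$ be an ALE manifold of dimension $n\geq 4$ with $\Ric\geq0$ and spin universal cover. If \eqref{e-threshold} holds, then the universal cover carries a non-zero parallel spinor. In particular, $g$ is Ricci-flat and stable.
\end{cor}

The new ingredient in all three statements is algebraic.

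\begin{theorem}\label{t-spinors}
Let $\Gamma\subset SO(2m)$ be a finite group acting freely on $\mathbb S^{2m-1}$, and let $\widehat\Gamma\subset\Spin(2m)$ be a subgroup projecting isomorphically onto $\Gamma$. If $\abs\Gamma\leq m+1$, then the complex spinor module $\Sigma$ satisfies
\[
\dim\Sigma^{\widehat\Gamma}\geq 2^{\,m+1-\abs\Gamma}.
\]
\end{theorem}

For cyclic groups this is a statement about subset sums modulo $\abs\Gamma$, of the kind studied by Olson \cite{Olson}. Our proof takes place in the Clifford algebra and treats all groups at once.

Finally, we return to compact manifolds. Since a non-trivial group has order at least two, no ALE bubble can form when the volume exceeds one half of that of the sphere (\cite{Anderson89}). For spin manifolds, we lower this threshold to $2/n$.

\begin{theorem}\label{t-compact}
Let $n\geq4$, $v>\frac2n$ and $E>0$. The class of closed spin $n$-manifolds with
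\[
\Ric=(n-1)g,\qquad \Vol(M,g)\geq v\Vol(\mathbb S^n),\qquad \mathfrak W(g)\leq E
\]
is compact in the smooth Cheeger--Gromov topology.
\end{theorem}

\begin{rem}
These results do not settle the special holonomy question, since they give no classification when $\abs\Gamma\geq\frac n2+2$. We also do not know whether the spin hypothesis can be removed from Theorem \ref{t-isolation}.
\end{rem}

Section \ref{s-prelim} collects the definitions and the known results that we use. Theorem \ref{t-spinors} is proved in Section \ref{s-algebra}. Section \ref{s-mass} contains the results on mass and stability, Section \ref{s-isolation} the proof of Theorem \ref{t-isolation}, and Section \ref{s-compact} that of Theorem \ref{t-compact}.

\section{Preliminaries}\label{s-prelim}

All manifolds are connected and have dimension $n\geq4$. We write $\Delta=\operatorname{tr}\nabla^2$ and $(\mathring Rh)_{ij}=R_{ipjq}h_{pq}$, and we let $\Delta_E=-\Delta-2\mathring R$ be the Einstein operator. A Ricci-flat metric is \emph{stable} if $(\Delta_Eh,h)_{L^2}\geq0$ for all compactly supported transverse traceless tensors $h$. On an exterior domain of $\R^n$, the notation $T=O_*(r^a)$ means that $\abs{\partial^jT}=O(r^{a-j})$ for every $j\geq0$.

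\subsection{ALE manifolds}

\begin{defi}
A complete manifold $(M^n,g)$ is \emph{ALE of order} $\tau>0$ if the complement of a compact set is diffeomorphic to $(\R^n\setminus\overline B_R)/\Gamma$, where $\Gamma\subset SO(n)$ is finite and acts freely on $\mathbb S^{n-1}$, and $g_{ij}-\delta_{ij}=O_*(r^{-\tau})$ in these coordinates.
\end{defi}

If $n$ is odd, then $\Gamma$ is trivial. If $\Gamma$ is trivial and $\Ric\geq0$, then $M=\R^n$ by the Bishop--Gromov theorem. We denote by $S_r$ the coordinate spheres modulo $\Gamma$ and by $\nu$ their outer unit normal. We fix a cut-off function $\chi$ supported in the end and equal to $1$ near infinity. The following facts will be used.

\begin{enumerate}
\item[(A)] If $0<\delta<n-2$ and $f=O_*(r^{-\delta-2})$ is smooth on $M$, there is a unique $v=O_*(r^{-\delta})$ with $\Delta v=f$ (\cite{Bartnik,Joyce}).
\item[(B)] A Ricci-flat ALE manifold admits coordinates of order $n$ (\cite{KS}).
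\item[(C)] If $\tau>\frac{n-2}2$ and $S\in L^1$, the mass
\[
\mass(g)=\frac1{2(n-1)\Vol(\mathbb S^{n-1})}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j
\]
is well defined (\cite{Bartnik}). With $G=\Ric-\frac S2g$, it is a positive multiple of
\[
-\lim_{r\to\infty}\int_{S_r}G(r\partial_r,\nu)
\]
(\cite{Herzlich,MiaoTam}). In particular, it vanishes if $g$ is Ricci-flat.
\end{enumerate}

\begin{lemma}\label{l-cover}
Let $(M,g)$ be ALE with $\Ric\geq0$. Then $\pi_1(M)$ is finite, and the universal cover $\widetilde M$ is ALE with a group $\widetilde\Gamma\subset\Gamma$ of index $\abs{\pi_1(M)}$. If $\widetilde M$ is flat, then $M=\R^n$.
\end{lemma}

\begin{proof}
Euclidean volume growth and $\Ric\geq0$ imply that $\pi_1(M)$ is finite (\cite{Anderson90}). If $\widetilde M$ had more than one end, the Cheeger--Gromoll theorem would split it as the product of a line and a compact manifold, contradicting the volume growth. So the preimage of the end is connected, which gives the second claim. For the last claim, a finite group of isometries of $\R^n$ has a fixed point, so it acts freely only if it is trivial.
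\end{proof}

\subsection{Spinors}
Let $M$ be a spin ALE manifold. On $\R^n\setminus\overline B_R$, the orthonormal frame $e_i=g^{-1/2}\partial_i$ is $\Gamma$-equivariant. This domain is simply connected, so the frame lifts to the pulled-back spin structure. The deck transformations then define a subgroup $\widehat\Gamma\subset\Spin(n)$ projecting isomorphically onto $\Gamma$. A constant spinor descends to the end exactly when it belongs to $\Sigma^{\widehat\Gamma}$.

\begin{theorem}[Witten's identity, \cite{Bartnik,Dahl,Nakajima,Witten}]\label{t-witten}
Let $(M,g)$ be a spin ALE manifold of order $\tau>\frac{n-2}2$ with $0\leq S\in L^1$. For every $\psi_0\in\Sigma^{\widehat\Gamma}$ there is a spinor field $\psi$, depending linearly on $\psi_0$ and converging to it at infinity, such that
\begin{equation}\label{e-witten}
\int_M\Big(\abs{\nabla\psi}^2+\frac S4\abs\psi^2\Big)dV_g=c_n\,\mass(g)\abs{\psi_0}^2,\qquad c_n>0.
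\end{equation}
\end{theorem}

A manifold with a non-zero parallel spinor is Ricci-flat and stable (\cite{DWW,Wang91}). The proof of stability is an integration by parts, so it applies to compactly supported tensors. We also need to know how many parallel spinors there can be.

\begin{theorem}[Wang, \cite{Wang89}]\label{t-wang}
Let $M^{2m}$ be a complete, simply connected, irreducible spin manifold whose space of parallel spinors has dimension $N\geq2$. Then either the holonomy group is $SU(m)$ and $N=2$, or $m=2k\geq4$, the holonomy group is $Sp(k)$ and $N=k+1$.
\end{theorem}

The group $SU(m)$ lifts uniquely to $\Spin(2m)$, and under this lift
\begin{equation}\label{e-forms}
\Sigma\cong\bigoplus_{q=0}^m\Lambda^q\C^m .
\end{equation}

\subsection{The Calabi space and its scalar-flat companions}\label{ss-calabi}
We recall the metrics of Calabi \cite{Calabi}, LeBrun \cite{LeBrun} and Pedersen and Poon \cite{PP}. Write the round metric of $\mathbb S^{2m-1}$ as $\eta^2+g_{FS}$, where $\eta$ is the Hopf connection form. For an integer $k\geq1$ and $r>1$, set
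\[
g_k=\frac{dr^2}{f}+r^2f\,\eta^2+r^2g_{FS},\qquad f=1+\frac{k-m}{r^{2m-2}}+\frac{m-k-1}{r^{2m}} .
\]
A metric of this form is K\"ahler. In the variable $x=r^2$, its scalar curvature is $4x^{1-m}\partial_x^2\big(x^m(1-f)\big)$, which vanishes for our choice of $f$. The function $x^mf$ is convex, and at $x=1$ it has value $0$ and derivative $k$. Hence $f>0$ for $r>1$. After dividing the Hopf circles by $\mathbb Z_k$, the metric extends smoothly across $r=1$ to the total space of $\mathcal O(-k)\to\C\mathbb P^{m-1}$.

This manifold is ALE of order $n-2$ with $\abs\Gamma=k$. Its first Chern class is $m-k$ times a generator, so it is spin exactly when $k\equiv m\pmod 2$. The term of order $r^{2-n}$ in $g_k$ is the trace-free tensor
\[
h=(k-m)r^{2-n}(r^2\eta^2-dr^2),\qquad\text{with}\quad(\operatorname{div}h)(\partial_r)=2(m-k)r^{1-n}.
\]
Therefore
\begin{equation}\label{e-examples}
\mass(g_k)=\frac{m-k}{(n-1)k}.
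\end{equation}

The \emph{Calabi space} is $(\mathcal O(-m),g_m)$. It is simply connected, spin and Ricci-flat. The complement of the zero section is $(\C^m\setminus\{0\})/\mathbb Z_m$. There, up to homothety, the K\"ahler form is
\begin{equation}\label{e-calabi}
\omega=\frac i2\partial\bar\partial\varphi(s),\qquad s=\abs z^2,\qquad \big(s\varphi'(s)\big)^m=s^m+a,\quad a>0 .
\end{equation}

\section{Invariant spinors for groups acting freely on the sphere}\label{s-algebra}

In this section $n=2m$. Let $\Cl(n)$ be the real Clifford algebra, with $v\cdot v=-\abs v^2$, and let $\alpha$ be its parity automorphism. For $x\in\Cl(n)$, we write $\rk_\Sigma x$ for the rank of $x$ acting on $\Sigma\cong\C^{2^m}$. Since $n$ is even, $\alpha$ is conjugation by the volume element, so $\rk_\Sigma\alpha(x)=\rk_\Sigma x$.

Let $\mathcal P\subset\Cl(n)$ be the multiplicative group generated by the non-zero vectors of $\R^n$. It contains $\Spin(n)$. The formula
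\[
\rho(a)w=\alpha(a)\,w\,a^{-1}
\]
defines a homomorphism $\rho:\mathcal P\to O(n)$ which extends the covering $\Spin(n)\to SO(n)$ and sends a vector to the reflection in its orthogonal hyperplane.

The idea is to remove the terms of a sum of elements of $\mathcal P$ one at a time, by an operation which at most doubles the rank.

\begin{lemma}\label{l-clifford}
Let $a_0,\dots,a_\ell\in\mathcal P$ satisfy
\[
\rk\big(\rho(a_j)-\rho(a_0)\big)\geq2\ell-1,\qquad j=1,\dots,\ell .
\]
Then $\rk_\Sigma(a_0+\dots+a_\ell)\geq2^{m-\ell}$.
\end{lemma}

\begin{proof}
We argue by induction on $\ell$. The case $\ell=0$ holds because $a_0$ is invertible. Let $\ell\geq1$. Since $\rho(a_\ell)\neq\rho(a_0)$, there is $w\in\R^n$ such that
\[
v:=\rho(a_\ell)w\neq\rho(a_0)w .
\]
Define a linear map $T:\Cl(n)\to\Cl(n)$ by $T(x)=v\,x-\alpha(x)\,w$. Then
\begin{equation}\label{e-double}
\rk_\Sigma T(x)\leq2\rk_\Sigma x .
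\end{equation}
By the definition of $\rho$,
\[
b_j:=T(a_j)=\big(v-\rho(a_j)w\big)\,a_j .
\]
Thus $b_\ell=0$ and $b_0\neq0$. Every non-zero $b_j$ belongs to $\mathcal P$, and $\rho(b_j)$ is the composition of $\rho(a_j)$ with a reflection. Hence $\rho(b_j)-\rho(a_j)$ has rank one, and for $j\geq1$ with $b_j\neq0$ we get
\[
\rk\big(\rho(b_j)-\rho(b_0)\big)\geq2\ell-3 .
\]
There are $\ell'\leq\ell-1$ such indices, so the induction hypothesis applies to the non-zero $b_j$. It gives
\[
\rk_\Sigma T(a_0+\dots+a_\ell)\geq2^{m-\ell'}\geq2^{m-\ell+1},
\]
and \eqref{e-double} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-spinors}]
Enumerate $\widehat\Gamma$ as $a_0=1,a_1,\dots,a_\ell$, where $\ell=\abs\Gamma-1\leq m$. Since the action on the sphere is free, $\rho(a_j)-I$ has rank $2m\geq2\ell-1$ for $j\geq1$. The element $\abs\Gamma^{-1}\sum_ja_j$ acts on $\Sigma$ as the projection onto $\Sigma^{\widehat\Gamma}$. By Lemma \ref{l-clifford}, its rank is at least $2^{m+1-\abs\Gamma}$.
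\end{proof}

The next lemma identifies the group in the case of equality that we shall meet.

\begin{lemma}\label{l-scalar}
Let $m\geq2$ and let $\Gamma\subset SU(m)$ have order $m$. If $(\Lambda^q\C^m)^\Gamma=0$ for $0<q<m$, then $\Gamma=\{\zeta I:\zeta^m=1\}$.
\end{lemma}

\begin{proof}
For $B\in\operatorname{End}(\C^m)$ and $\gamma\in\Gamma$ we have
\[
\det(B+\gamma)=\det(I+\gamma^{-1}B)=\sum_{q=0}^m\operatorname{tr}\big(\Lambda^q\gamma^{-1}\circ\Lambda^qB\big).
\]
When we sum over $\gamma$, only the terms $q=0$ and $q=m$ survive. Hence
\begin{equation}\label{e-det}
\sum_{\gamma\in\Gamma}\det(B+\gamma)=m\,(1+\det B).
\end{equation}
Let $\gamma_1,\dots,\gamma_{m-1}$ be the non-trivial elements of $\Gamma$. Given a basis $v_0,\dots,v_{m-1}$ and a vector $y$, define $B$ by
\[
Bv_0=y,\qquad Bv_j=-\gamma_jv_j\quad(j\geq1).
\]
Then $\det(B+\gamma_j)=0$ for $j\geq1$, so \eqref{e-det} reduces to $\det(B+I)=m(1+\det B)$. Both sides are affine in $y$. Comparing their linear parts gives
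\[
\bigwedge_{j=1}^{m-1}(I-\gamma_j)v_j=m\bigwedge_{j=1}^{m-1}(-\gamma_jv_j).
\]
By continuity this holds for all $v_1,\dots,v_{m-1}$. With $x_j=-\gamma_jv_j$ and $C_j=I-\gamma_j^{-1}$, it reads
\[
C_1x_1\wedge\dots\wedge C_{m-1}x_{m-1}=m\,x_1\wedge\dots\wedge x_{m-1}\qquad\text{for all }x_1,\dots,x_{m-1}.
\]
So whenever the $x_i$ span a hyperplane, $C_jx_j$ lies in that hyperplane. For fixed $x_j\neq0$, every hyperplane containing $x_j$ arises in this way. Therefore $C_jx_j\in\C x_j$ for all $x_j$, and $\gamma_j$ is scalar.
\end{proof}

\section{Positive mass and stability results for ALE manifolds}\label{s-mass}

\begin{proof}[Proof of Theorem \ref{t-mass}]
We have $\Sigma^{\widehat\Gamma}\neq0$. This follows from Theorem \ref{t-spinors} if $n$ is even, and from the triviality of $\Gamma$ if $n$ is odd. Identity \eqref{e-witten} then gives $\mass(g)\geq0$. If $\mass(g)=0$, it gives a non-zero parallel spinor, so $g$ is Ricci-flat. The converse is contained in (C). By \eqref{e-examples}, the metrics $g_{m+2}$ and $g_{m+1}$ are the required examples of negative mass.
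\end{proof}

To apply this when $\Ric\geq0$, we show that the mass is then defined and non-positive.

\begin{lemma}\label{l-ricci}
Let $(M,g)$ be ALE of order $\tau>0$ with $\Ric\geq0$. Then $S\in L^1$, there are coordinates of order greater than $\frac{n-2}2$, and $\mass(g)\leq0$.
\end{lemma}

\begin{proof}
The tensor $G$ is divergence-free, its trace is $-\frac{n-2}2S$, and $\abs G\leq CS$ because $\Ric\geq0$. The field $X=r\partial_r$ satisfies $\nabla X=I+O(r^{-\tau})$. Set
\[
\mu(r)=-\int_{S_r}G(X,\nu),\qquad\sigma(r)=\int_{S_r}S .
\]
The divergence theorem and the inequality $\Ric(\nu,\nu)\geq0$ give, respectively,
\begin{equation}\label{e-mu}
\mu'(r)=\Big(\frac{n-2}2+O(r^{-\tau})\Big)\sigma(r),\qquad
\mu(r)\leq\frac r2\big(1+Cr^{-\tau}\big)\sigma(r).
\end{equation}
In particular, $\mu$ is eventually non-decreasing. If $\mu(r_0)>0$ for some large $r_0$, then
\[
\frac{\mu'}{\mu}\geq\frac{n-2}r\big(1-Cr^{-\tau}\big)\qquad\text{for }r\geq r_0,
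\]
and so $\mu\geq cr^{n-2}$ with $c>0$. This contradicts $G=O(r^{-2-\tau})$. Hence $\mu$ converges to a non-positive limit, and \eqref{e-mu} shows that $S\in L^1$.

Now $\Ric\in L^1$ and $\Ric=O_*(r^{-2-\tau})$. Interpolating between $L^1$ and $C^j$ on rescaled dyadic annuli, with $j$ large, we obtain $\Ric=O_*(r^{-n+\varepsilon})$ for every $\varepsilon>0$.

We may assume $\tau<1$. The universal cover of the end has harmonic coordinates $y=x+O_*(r^{1-\tau})$ near infinity (\cite{Bartnik}), and averaging makes them $\Gamma$-equivariant. In these coordinates the Euclidean Laplacian $\Delta_0$ satisfies
\[
\Delta_0g_{ij}=-2R_{ij}+O_*(r^{-2-2\tau}).
\]
Let $0<\tau'\leq2\tau$ with $\tau'<n-2$. Comparison with the superharmonic function $r^{-\tau'}$, followed by interior estimates, gives $g_{ij}-\delta_{ij}=O_*(r^{-\tau'})$. After finitely many such steps the order exceeds $\frac{n-2}2$. Applying the first paragraph in these coordinates and using (C), we conclude that $\mass(g)\leq0$.
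\end{proof}

\begin{proof}[Proof of Corollary \ref{c-stability}]
By Lemma \ref{l-cover}, $\widetilde M$ is a spin ALE manifold satisfying \eqref{e-threshold}. By Lemma \ref{l-ricci} and Theorem \ref{t-mass}, its mass is zero, so it carries a non-zero parallel spinor. Hence $\widetilde M$ is Ricci-flat and stable. The covering is finite, so compactly supported tensors on $M$ lift to compactly supported tensors, and $M$ is stable as well.
\end{proof}

We close the section with the claim made in the introduction about \cite[Theorem 1.2]{BK}. The hypothesis of that theorem is \eqref{e-BK} below, with $D$ the sharp Sobolev constant.

\begin{prop}\label{p-weyl}
Let $(M,g)$ be a Ricci-flat ALE manifold on which $\|v\|_{L^{2n/(n-2)}}\leq D\|\nabla v\|_{L^2}$ for all $v\in C_0^\infty(M)$. Put $d=\frac{n(n+1)}2$. If
\begin{equation}\label{e-BK}
2D^2\sqrt{\frac{d-1}d}\;\|\weyl\|_{L^{n/2}}\leq1,
\end{equation}
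then $(M,g)$ is flat.
\end{prop}

\begin{proof}
We use the well-known infinitesimal deformation generated by scaling. By (A) and (B), there is a function $u=\chi r^2+O_*(r^{3-n})$ with $\Delta u=2n$. The tensor $h=\nabla^2u-2g$ is trace-free and is $O_*(r^{1-n})$. Since $\Ric=0$, we have $\Delta_Eh=-\nabla^2\Delta u=0$.

The operator $\mathring R$ is trace-free on the $(d-1)$-dimensional space of trace-free symmetric tensors, and its Hilbert--Schmidt norm is at most $\abs\weyl$. So its eigenvalues are at most $\sqrt{(d-2)/(d-1)}\abs\weyl$. The inequalities of H\"older, Sobolev and Kato yield
\[
\|\nabla h\|_{L^2}^2=2(\mathring Rh,h)_{L^2}\leq2D^2\sqrt{\frac{d-2}{d-1}}\;\|\weyl\|_{L^{n/2}}\|\nabla h\|_{L^2}^2 .
\]
By \eqref{e-BK}, the coefficient on the right is less than one. Thus $h$ is parallel, and it vanishes because it decays. A complete manifold with a function satisfying $\nabla^2u=2g$ is Euclidean.
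\end{proof}

\section{Isolation results for spin ALE manifolds}\label{s-isolation}

We first prove that the K\"ahler condition and the cone $\C^m/\mathbb Z_m$ determine the metric. This can be extracted from \cite{ConlonHein,Joyce}; we include a direct argument.

Note that a parallel tensor on an ALE manifold of order $n$ has coordinate derivatives $O_*(r^{-n-1})$. It therefore equals a constant $\Gamma$-invariant tensor up to $O_*(r^{-n})$.

\begin{prop}\label{p-calabi}
Let $(M^{2m},g)$ be an ALE manifold with holonomy $SU(m)$. Suppose that $\Gamma=\{\zeta I:\zeta^m=1\}$ with respect to the limiting complex structure. Then $(M,g)$ is homothetic to the Calabi space.
\end{prop}

\begin{proof}
For $m=2$ this is the case $\Gamma=\mathbb Z_2$ of Kronheimer's classification of hyperk\"ahler ALE spaces \cite{Kronheimer}, so let $m\geq3$. We use coordinates of order $n=2m$. The complex structure $J$, the K\"ahler form $\omega$ and a suitably normalized parallel $(m,0)$-form $\Omega$ agree up to $O_*(r^{-n})$ with the standard $J_0$, $\omega_0$ and $\Omega_0=dz_1\wedge\dots\wedge dz_m$.

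\smallskip
\emph{Step 1: holomorphic functions.} Let $P$ be a homogeneous holomorphic polynomial of degree $m$. It is $\Gamma$-invariant, and $\Delta(\chi P)=O_*(r^{-m-2})$. Since $0<m<n-2$, fact (A) gives a harmonic function
\[
f_P=\chi P+O_*(r^{-m}),
\]
depending linearly and injectively on $P$. The form $\bar\partial f_P$ is annihilated by the Hodge Laplacian and is $O(r^{-m-1})$. Since $\Ric=0$, its squared norm is subharmonic, and so it vanishes. Thus $f_P$ is holomorphic.

\smallskip
\emph{Step 2: a map to the cone.} Fix monomials $p,q$ of degree $m-1$, and put
\[
D_{ij}=f_{z_ip}\,f_{z_jq}-f_{z_jp}\,f_{z_iq}.
\]
The leading terms cancel, so $D_{ij}$ is a bounded holomorphic function. It is constant, by Yau's Liouville theorem for $\Ric\geq0$ (\cite{Yau}). Since $m\geq3$, we can complete any pair $i\neq j$ to a triple of distinct indices $i,j,k$. We have the identity
\[
D_{jk}\,f_{z_ip}+D_{ki}\,f_{z_jp}+D_{ij}\,f_{z_kp}=0 .
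\]
The three functions $f_{z_ip},f_{z_jp},f_{z_kp}$ are linearly independent, so $D_{ij}=0$.

At a point $x\in M$, consider the symmetric tensor with components $f_{z_{i_1}\cdots z_{i_m}}(x)$. We have shown that it has rank at most one as a matrix with row index $i_1$. It therefore equals $z^{\otimes m}$ for some $z\in\C^m$, unique up to $\Gamma$. This defines a holomorphic map
\[
F:M\to\C^m/\Gamma,\qquad F(z)=z+O_*(r^{1-n})\quad\text{on the end}.
\]
In particular, $F$ is proper, and points far from the vertex have exactly one preimage. The set $Z=F^{-1}(0)$ is a compact analytic subset of $M$.

\smallskip
\emph{Step 3: extension of forms.} Let $\beta$ be a $\Gamma$-invariant holomorphic form on $\C^m$. We claim that $F^*\beta$ extends holomorphically from $M\setminus Z$ to $M$. The argument goes back to Freitag \cite{Freitag}.

By Hartogs' theorem, it suffices to work in a polydisc in which $Z=\{w_1=0\}$. After the substitution $w_1=t^m$, the map $F$ lifts to a bounded holomorphic map into $\C^m$ on $\{t\neq0\}$. This lift extends across $t=0$. Write $F^*\beta=dw_1\wedge\beta_1+\beta_2$, where $\beta_1$ and $\beta_2$ do not contain $dw_1$. Then $mt^{m-1}dt\wedge\beta_1+\beta_2$ is locally bounded. So $\beta_2=O(1)$ and $\beta_1=O(\abs{w_1}^{-1+1/m})$, and both have removable singularities.

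In particular, $F^*\Omega_0/\Omega$ is a holomorphic function on $M$ tending to $1$ at infinity. Hence $F^*\Omega_0=\Omega$. It follows that
\[
F:M\setminus Z\to(\C^m\setminus\{0\})/\Gamma
\]
is a proper local biholomorphism, that is, a finite covering. By Step 2 it has degree one. We identify the two spaces through $F$, and then $\omega^m=\omega_0^m$.

\smallskip
\emph{Step 4: unitary symmetry.} Let $A\in\mathfrak u(m)$, and let $X$ be the vector field $z\mapsto Az$ on $M\setminus Z$. By Step 3, $\iota_X\Omega$ extends holomorphically to $M$. Since $\Omega$ has no zeros, $X$ extends to a real holomorphic vector field on $M$, and it preserves $\omega^m$. Therefore
\[
\xi=\mathcal L_X\omega=d\,\iota_X\omega
\]
is a closed primitive $(1,1)$-form. It is also coclosed, because $*\xi=-\xi\wedge\omega^{m-2}/(m-2)!$.

We have $\xi=O_*(r^{-n})$, so radial integration from infinity gives $\xi=d\theta$ on the end, with $\theta=O(r^{1-n})$. The closed form $\iota_X\omega-\theta$ is exact there, since the end has finite fundamental group. Thus $\xi$ has a global primitive which equals $\theta$ near infinity, and
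\[
\int_M\abs\xi^2dV_g=\lim_{r\to\infty}\int_{S_r}\theta\wedge*\xi=0 .
\]
Hence $\omega$ is $U(m)$-invariant.

\smallskip
\emph{Step 5: the metric.} A $U(m)$-invariant K\"ahler form on $\C^m\setminus\{0\}$ can be written as $\frac i2\partial\bar\partial\varphi(s)$, with $s=\abs z^2$ and $y=s\varphi'(s)>0$. The equation $\omega^m=\omega_0^m$ becomes $y^{m-1}y'=s^{m-1}$. So $y^m=s^m+a$ with $a\geq0$. Since $g$ is not flat, $a>0$, and we recover \eqref{e-calabi}.

Removing a proper analytic subset does not change the distance function. Therefore $M$ and a rescaled Calabi space are metric completions of the same Riemannian manifold, and they are isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-isolation}]
The Calabi space has $\abs\Gamma=\frac n2$. Conversely, assume that $M\neq\R^n$ and $\abs\Gamma\leq\frac n2$. We must show that $M$ is homothetic to the Calabi space.

By Lemma \ref{l-cover}, the universal cover satisfies the same assumptions. If it is the Calabi space, then
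\[
\frac n2\abs{\pi_1(M)}=\abs\Gamma\leq\frac n2,
\]
so $M=\widetilde M$. We may therefore assume that $M$ is simply connected and spin. The group $\Gamma$ is non-trivial, so $n=2m$ is even.

By Corollary \ref{c-stability}, $g$ is Ricci-flat. We choose coordinates of order $n$. The mass is zero, so by Theorem \ref{t-witten} every element of $\Sigma^{\widehat\Gamma}$ is the limit of a parallel spinor. Let $N$ be the dimension of the space of parallel spinors. Theorem \ref{t-spinors} gives
\begin{equation}\label{e-count}
N\geq\dim\Sigma^{\widehat\Gamma}\geq2^{\,m+1-\abs\Gamma}\geq2 .
\end{equation}

Next, $M$ is irreducible. Indeed, if $M=M_1\times M_2$, then both factors are non-compact, by Euclidean volume growth and Bishop's inequality. The curvature of each factor is constant along the other and tends to zero at infinity, so $M$ would be flat. By Theorem \ref{t-wang}, the holonomy group is $SU(m)$, or $Sp(k)$ with $m=2k\geq4$.

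The parallel tensors which define this holonomy reduction converge at infinity to constant $\Gamma$-invariant tensors. Their stabilizer $H\subset SO(n)$ is a copy of $SU(m)$ or of $Sp(k)\subset SU(m)$, and it contains $\Gamma$. At each point the lifted holonomy group fixes the parallel spinors. Passing to the limit, the lift $\widehat H\subset\Spin(n)$ fixes $\Sigma^{\widehat\Gamma}$. The lifts of $\gamma\in\Gamma$ to $\widehat\Gamma$ and to $\widehat H$ agree up to sign and fix a common non-zero spinor, so they are equal. By \eqref{e-forms},
\begin{equation}\label{e-invforms}
N\geq\dim\Sigma^{\widehat\Gamma}=\sum_{q=0}^m\dim(\Lambda^q\C^m)^\Gamma .
\end{equation}

Suppose that $H=Sp(k)$, and let $j$ be the quaternionic structure of $\C^m$. Take an irreducible complex $\Gamma$-submodule $U\subset\C^m$. It is non-trivial because $\Gamma$ acts freely, so $(\dim U)^2\leq\abs\Gamma-1\leq m-1$. Then $V_1=U+jU$ is a $\Gamma$-invariant quaternionic subspace with
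\[
0<\dim_\C V_1\leq2\sqrt{m-1}<m .
\]
The symplectic element $\kappa\in\Lambda^2\C^m$ splits as $\kappa_1+\kappa_2$ according to $\C^m=V_1\oplus V_1^\perp$. The $k+2$ elements $1,\kappa,\dots,\kappa^k,\kappa_1$ are $\Gamma$-invariant and linearly independent. By \eqref{e-invforms}, this contradicts $N=k+1$.

Hence $H=SU(m)$ and $N=2$. Now \eqref{e-count} forces $\abs\Gamma=m$. In \eqref{e-invforms}, the degrees $q=0$ and $q=m$ already contribute two dimensions, so there are no invariants in the other degrees. Lemma \ref{l-scalar} gives $\Gamma=\{\zeta I:\zeta^m=1\}$, and Proposition \ref{p-calabi} completes the proof.
\end{proof}

\section{A compactness result for spin Einstein manifolds}\label{s-compact}

\begin{proof}[Proof of Theorem \ref{t-compact}]
We use the blow-up argument of \cite{Anderson89,BKN}. The diameters are at most $\pi$ and the volumes are bounded below. By the Cheeger--Gromov compactness theorem and elliptic regularity for the Einstein equation, it is enough to bound the curvature uniformly. The defining conditions of the class pass to smooth limits.

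Suppose that the maximum of the curvature tends to infinity along a sequence $(M_j,g_j)$. Rescale the metrics so that this maximum equals one, and choose base points at which it is attained. By the Bishop--Gromov theorem, every ball of $(M_j,g_j)$ has at least $v$ times the volume of the spherical ball of the same radius. Hence a subsequence of the rescaled manifolds converges smoothly to a complete, non-flat, Ricci-flat manifold $(M_\infty,g_\infty)$ with asymptotic volume ratio at least $v$. By scale invariance, $\mathfrak W(g_\infty)\leq E$.

A complete Ricci-flat manifold with Euclidean volume growth and curvature in $L^{n/2}$ is ALE (\cite[Theorem 1.5]{BKN}). The manifold $M_\infty$ retracts onto a compact domain, which embeds in $M_j$ for large $j$. So $M_\infty$ is orientable and spin. Its group at infinity has order at most $1/v<\frac n2$, which contradicts Theorem \ref{t-isolation}.
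\end{proof}

\begin{rem}
For $v=\frac2n$, the same proof shows that the only possible blow-up limit is the Calabi space.
\end{rem}

\end{document}
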